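\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SN}{\mathbb{N}}
\newcommand{\SZ}{\mathbb{Z}}
\newcommand{\SR}{\mathbb{R}}
\newcommand{\SC}{\mathbb{C}}
\newcommand{\SH}{\mathbb{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\one}{\mathbf{1}}
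\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\hZ}{\widehat{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\divi}{div}

\title[Hilbert schemes of points on orbifold suspension singularities]{Euler characteristics of Hilbert schemes of points on orbifold suspension singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the generating series of Euler characteristics of the Hilbert schemes of points on the orbifold $[S/\bmu_r]$, where $S$ is the surface singularity $z^r=g(x,y)$ and $g$ is an arbitrary plane curve germ. The answer is a finite sum, over colourings of the resolution graph of $g$ by dominant weights of affine $\mathfrak{sl}_r$, of explicit quotients of theta series. In particular, it depends only on the topological type of $g$. We prove that it is always a modular form, and that its growth is governed by the topological zeta function of $g$. It follows that the modularity of G\"ottsche's series persists for every root stack over a smooth surface, however singular the branch curve. For $r$ prime, the formula also gives the Euler characteristics of the ordinary Hilbert schemes of $S$ modulo $r$.
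\end{abstract}

\maketitle

\tableofcontents

\section{Suspension singularities and their Hilbert schemes}

\subsection{Cyclic covers, Hilbert schemes and generating series}

Let $A=\SC\{x,y\}$, with maximal ideal $\fm$, and write $\ell(I)=\dim A/I$. Fix an integer $r\geq 2$. A nonzero $g\in\fm$ defines the \emph{suspension singularity}
\[ S=\{z^r=g(x,y)\}\subset(\SC^3,0), \]
on which the group $\bmu_r$ of $r$-th roots of unity acts by scaling $z$. As for the quotient singularities of~\cite{GNS}, there are two Hilbert schemes to consider. The \emph{ordinary} one, $\Hilb^m(S)$, parametrizes the ideals of colength $m$ in the local ring of $S$. The \emph{orbifold} one is the fixed locus
\[ \Hilb^m([S/\bmu_r])=\Hilb^m(S)^{\bmu_r}. \]
The stack $[S/\bmu_r]$ is the $r$-th root stack of the plane along the curve $g=0$. It is singular whenever the curve is. An invariant ideal has the form $I_1\oplus zI_2\oplus\dots\oplus z^{r-1}I_r$, where the $I_j$ are ideals of $A$ with
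\[ I_1\subset I_2\subset\dots\subset I_r,\qquad gI_r\subset I_1. \]
For our induction we must allow the factors of $g$ to be spread over all $r$ inclusions.

\begin{definition}
\begin{enumerate}[(a)]
\item The \emph{ordinary} and the \emph{orbifold generating series} of $S$ are
\[ Z_S(q)=\sum_{m\geq0}\chi\big(\Hilb^m(S)\big)q^m,\qquad Z_{[S/\bmu_r]}(q)=\sum_{m\geq0}\chi\big(\Hilb^m([S/\bmu_r])\big)q^m. \]
\item A \emph{cyclic datum} is a tuple $\bg=(g_1,\dots,g_r)$ of nonzero elements of $A$, with indices read modulo $r$. We put $g=g_1\cdots g_r$ and
\[ H^m(\bg)=\Big\{(I_1,\dots,I_r)\;:\; g_jI_j\subset I_{j+1}\text{ for all }j,\ \ \sum_j\ell(I_j)=m\Big\},\qquad Z_\bg(q)=\sum_{m\geq0}\chi\big(H^m(\bg)\big)q^m. \]
\end{enumerate}
\end{definition}

Here $H^m(\bg)$ is a closed subset of a finite union of products of punctual Hilbert schemes of the plane. By the description above, $Z_{[S/\bmu_r]}=Z_{(1,\dots,1,g)}$.

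\begin{remark}
Two theorems indicate what to expect from such a series. For a smooth surface $X$, G\"ottsche's formula~\cite{Got} gives
\begin{equation}\label{eq:gottsche}
q^{-\chi(X)/24}\sum_{m\geq0}\chi\big(\Hilb^m(X)\big)q^m=\eta(\tau)^{-\chi(X)},\qquad q=e^{2\pi i\tau}.
\end{equation}
This is a \emph{modular form} of weight $-\chi(X)/2$, the rank one instance of S-duality~\cite{VW}. For a plane curve singularity, the corresponding series is a \emph{topological invariant}, as conjectured by Oblomkov and Shende~\cite{OS} and proved by Maulik~\cite{Mau}.

Among singular surfaces, modular formulas are known for the simple singularities. They are due to Dijkgraaf--Su\l kowski~\cite{DS} and Toda~\cite{TodA} in type $A$, to Gyenge--N\'emethi--Szendr\H{o}i~\cite{GNS} in type $D$, and to Nakajima~\cite{Nak} in type $E$, where the formula had been conjectured in~\cite{GNS}. See~\cite{Gye} for some other cyclic quotients. All these singularities are rational and have a torus action. A general suspension has neither property. We know of no earlier computation of either series for a surface singularity without a torus action.
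\end{remark}

\subsection{Arbitrary branch curves}\label{subsec:results}

We will show that the orbifold series is both topological and modular, with no hypothesis on $g$ or $r$. The formula needs some notation from the root system $A_{r-1}$.

Let $V\subset\SR^r$ be the hyperplane of vectors with coordinate sum zero, with the standard inner product and the action of $S_r$. For $c\in\SZ$, let $\Lambda_c\subset V$ be the orthogonal projection of $\{n\in\SZ^r:\sum n_j=c\}$; it depends only on $c$ modulo $r$. Thus $Q=\Lambda_0$ is the root lattice, and $\Lambda=\Lambda_0\sqcup\dots\sqcup\Lambda_{r-1}$ is the weight lattice. For $a\in\SZ^r$, put $p(a)=\sum a_j$, and define $\lambda(a)\in\Lambda$ by
\[ \lambda(a)_j-\lambda(a)_{j+1}=a_j\qquad(1\leq j<r). \]
With $\one=(1,\dots,1)$, the Weyl vector is $\rho=\lambda(\one)$, and $\|\rho\|^2=r(r^2-1)/12$. We also use the linear map
\[ \xi(a)=\lambda(a)-\frac{p(a)}{r}\rho, \]
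which vanishes at $\one$.

A \emph{colour} is a vector $a\in\SZ^r_{>0}$. The finite set $\CC_p$ of colours with $p(a)=p$ is identified, through $a\mapsto a-\one$, with the set of dominant weights of affine $\mathfrak{sl}_r$ of level $p-r$. For $a\in\CC_p$ and $b\in\CC_{p'}$, set
\begin{equation}\label{eq:W}
W_{a,b}=\eta^{-r}\sum_{w\in S_r}\sgn(w)\sum_{\alpha\in Q}q^{\|p'\lambda(a)-p\,w\lambda(b)+pp'\alpha\|^2/2pp'}.
\end{equation}
This is symmetric in $a$ and $b$. Set also
\[ \Theta_c=\eta^{-r}\sum_{\beta\in\Lambda_c}q^{\|\beta\|^2/2},\qquad \Theta=\Theta_0+\dots+\Theta_{r-1}. \]

Now let $\bg$ be a cyclic datum. Each reduced branch $C_i$ of $g=0$ has a delta invariant $\delta_i$ and a colour
\[ a^i=(1+\ord_{C_i}g_1,\ \dots,\ 1+\ord_{C_i}g_r). \]
We normalize the generating series as $\hZ_\bg=q^{\kappa(\bg)}Z_\bg$, where
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa(\bg)&=-\frac r{24}+\sum_i\frac{\sigma_i}{2p(a^i)}\|\xi(a^i)\|^2-\sum_{i<k}(C_i\cdot C_k)\big(\xi(a^i),\xi(a^k)\big),\\
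\sigma_i&=r(1-2\delta_i)+\sum_{k\neq i}\big(p(a^k)-r\big)(C_i\cdot C_k).
\end{aligned}
\end{equation}

Choose an embedded resolution of $g$ consisting of at least one blow-up. Its dual graph has a set $\CV$ of vertices for the exceptional curves, an arrowhead for each branch $C_i$, and a set $\CE$ of edges, including those that end in arrowheads. Let $d_v$ be the valency of $v\in\CV$. For a vertex or an arrowhead $v$, let $N_v$ and $\nu_v-1$ be the orders of vanishing of $g$ and of $dx\wedge dy$ along the corresponding curve, and put
\[ p_v=N_v+r\nu_v. \]
An arrowhead carries the fixed colour $a^i\in\CC_{p_i}$ of its branch. Our first main result computes $Z_\bg$ by summing over all colourings of the other vertices.

\begin{theorem}\label{thm:formula}
For every cyclic datum $\bg$,
\begin{equation}\label{eq:main}
\hZ_\bg=\Theta^{-|\CV|}\sum_{(a^v)\in\prod_{v\in\CV}\CC_{p_v}}\ \prod_{\{u,v\}\in\CE}W_{a^u,a^v}\ \prod_{v\in\CV}W_{a^v,\one}^{\,2-d_v}.
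\end{equation}
In particular, $Z_{[S/\bmu_r]}$ depends only on $r$, the embedded topological type of the curve $g=0$, and the orders of $g$ along its branches.
\end{theorem}

Our second main result is modularity. We say that a holomorphic function $F$ on the upper half plane $\SH$ is a \emph{modular form of weight $k\in\frac12\SZ$} if $F\eta^{-2k}$ is invariant under some congruence subgroup of $\mathrm{SL}(2,\SZ)$ and is meromorphic at the cusps. Thus poles are allowed at the cusps, as in~\eqref{eq:gottsche}, but not in $\SH$.

\begin{theorem}\label{thm:modular}
For every cyclic datum $\bg$, the series $\hZ_\bg$ converges on $\SH$ to a modular form of weight $-1/2$. In particular, if $g$ is reduced with Milnor number $\mu$, then
\[ q^{-(1+(r-1)\mu)/24}\,Z_{[S/\bmu_r]}(q) \]
is a modular form of weight $-1/2$.
\end{theorem}

The number $1+(r-1)\mu$ is the Euler characteristic of the Milnor fibre of $S$.

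For the global statement, let $X$ be a smooth quasiprojective surface and $D\subset X$ an effective divisor. The Hilbert scheme of $m$ points on the $r$-th root stack of $(X,D)$ is the space $\Hilb^m(X,D,r)$ of chains of ideal sheaves $\CI_1\subset\dots\subset\CI_r$ with $\CI_r(-D)\subset\CI_1$ and total colength $m$. These chains are rank one parabolic sheaves in the sense of~\cite{MY}.

\begin{theorem}\label{thm:global}
For all $X$, $D$ and $r$, there is a rational number $e$ such that
\[ q^{-e/24}\sum_{m\geq0}\chi\big(\Hilb^m(X,D,r)\big)q^m \]
is a modular form of weight $-\chi(X)/2$. If $D$ is reduced, with Milnor numbers $\mu_P$ at its singular points, then
\[ e=r\chi(X)-(r-1)\Big(\chi(D)-\sum_P\mu_P\Big). \]
\end{theorem}

The growth of the local series is controlled by the local topological zeta function of Denef and Loeser~\cite{DL},
\[ Z_{\rm top}(g,s)=\sum_{v\in\CV}\frac{2-d_v}{N_vs+\nu_v}+\sum_{\{u,v\}\in\CE}\frac1{(N_us+\nu_u)(N_vs+\nu_v)}. \]

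\begin{theorem}\label{thm:growth}
There is a constant $C>0$ such that, as $t\to0^+$,
\[ Z_\bg(e^{-2\pi t})\sim C\,t^{1/2}\exp\Big(\frac{\pi c_{\rm eff}}{12t}\Big),\qquad c_{\rm eff}=r-\Big(r-\frac1r\Big)Z_{\rm top}\Big(g,\frac1r\Big). \]
Hence the series $Z_{[S/\bmu_r]}$, as $r$ varies, determine the topological zeta function of $g$.
\end{theorem}

These results have the following consequences for the ordinary Hilbert scheme.

\begin{corollary}\label{cor:ordinary}
\begin{enumerate}
\item If $r$ is a power of a prime $l$, then $Z_S\equiv Z_{[S/\bmu_r]}\pmod l$. In particular, for every surface double point, the numbers $\chi(\Hilb^m(S))$ are congruent modulo $2$ to the coefficients of a modular form which depends only on the topology of the branch divisor.
\item If $g$ is weighted homogeneous, with positive integer weights and degree prime to $r$, then $Z_S=Z_{[S/\bmu_r]}$.
\end{enumerate}
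\end{corollary}

We do not determine $Z_S$ itself for general $g$. Nor do we compute the finer orbifold series which records each $\ell(I_j)$ separately; Remark~\ref{rem:onevariable} explains why the proof needs a single variable.

\begin{remark}
For coprime $p,p'$, the function $\eta W_{a,b}$ is a character of the $(p,p')$ minimal model of the algebra $\mathcal W_r$; see~\cite{FW}. In~\cite[Remark 1.9]{GNS}, it is observed that the root of unity in the formula for simple singularities is the level one case of the one in the Verlinde formula. In~\eqref{eq:main} higher levels occur as well. The curve labelled $v$ carries weights of level $k=p_v-r$. By Lemma~\ref{lem:poisson}, the modular transform of~\eqref{eq:main} is built from characters of $\mathfrak{sl}_r$ evaluated at the points $\exp\big(2\pi i\lambda(a^v)/(k+h^\vee)\big)$ used in the Verlinde formula; here $h^\vee=r$.
\end{remark}

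\subsection{Some terminology and structure of the paper}

All varieties are over $\SC$, and $\chi$ denotes the Euler characteristic with compact supports. We integrate constructible functions against $\chi$ and use Fubini's theorem for such integrals. We write $(z;q)_k=\prod_{0\leq i<k}(1-zq^i)$ and $(q)_k=(q;q)_k$, so that $\eta=q^{1/24}(q)_\infty$. The series $Z_\bg$ does not change if we change coordinates or multiply the $g_j$ by units.

Section~\ref{sec:nc} treats curves with normal crossings. Section~\ref{sec:blowup} proves a blow-up formula for $Z_\bg$, which is the main step. In Section~\ref{sec:general} we combine the two to prove the results above. This plan, in which one colours the branches, sums over the colours of the exceptional curve and reduces to the node, is modelled on Maulik's proof for curves~\cite{Mau}. Appendix~\ref{app:theta} collects the facts we need about theta series, and Appendix~\ref{app:euler} the passage from local to global series.

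\section{Normal crossings}\label{sec:nc}

For colours $a\in\CC_p$ and $b\in\CC_{p'}$, let $\bg(a,b)$ be the cyclic datum $g_j=x^{a_j-1}y^{b_j-1}$, and write $Z_{a,b}$ for its series. The case $b=\one$ describes a single smooth branch, and $a=b=\one$ describes the empty curve. A branch of colour $\one$ contributes nothing to~\eqref{eq:kappa}. Since $p'\xi(a)-p\xi(b)=p'\lambda(a)-p\lambda(b)$, in all these cases we have
\begin{equation}\label{eq:kappanode}
\kappa(\bg(a,b))=-\frac r{24}+\frac{\|p'\xi(a)-p\xi(b)\|^2}{2pp'}=-\frac r{24}+\frac{\|p'\lambda(a)-p\lambda(b)\|^2}{2pp'}.
\end{equation}

\begin{proposition}\label{prop:node}
We have $\hZ_{\bg(a,b)}=W_{a,b}$.
\end{proposition}

\begin{remark}
After torus localization, this is a known enumeration. It is due to Burge~\cite{Bur} for $r=2$ and to Gessel and Krattenthaler~\cite{GK} in general; see also~\cite{FFJMM,FW}. We include the lattice path argument because we need the exact power of $q$, and we need all pairs $p,p'$.
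\end{remark}

\subsection{Staircases}

A \emph{staircase} is a set $\Sigma=(u,v)+(\SN^2\setminus Y)\subset\SZ^2$, where $Y$ is a finite Young diagram. We call $(u,v)$ its \emph{corner}, and put $|\Sigma|=|Y|$. Its \emph{path} is $\Sigma\setminus(\Sigma+(1,1))$. This is an infinite lattice path with steps down and to the right, which arrives along the vertical line through the corner and leaves along the horizontal one. It has exactly one vertex on each diagonal of slope one, and $\Sigma$ is the union of the diagonal rays starting at these vertices. We need two observations.

First, the paths of $\Sigma$ and $\Sigma'$ are disjoint if and only if $\Sigma\subset\Sigma'+(1,1)$ or $\Sigma'\subset\Sigma+(1,1)$. Indeed, the difference of their heights changes by at most one from each diagonal to the next.

Second, if two paths share a vertex, we may exchange their parts after that vertex. This produces two staircases, with the second coordinates of the corners exchanged, and it preserves the sum of the two indicator functions. For large $M$, the staircase $\Sigma$ has $(M-u)(M-v)-|\Sigma|$ points with both coordinates less than $M$. So the exchange preserves the sum of $|\Sigma|-uv$ over the two staircases. It therefore preserves the sum of the \emph{energies}
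\[ \mathrm{en}(\Sigma)=|\Sigma|+\frac{(p'u-pv)^2}{2pp'}=|\Sigma|-uv+\frac{p'u^2}{2p}+\frac{pv^2}{2p'}. \]
The energy is also invariant under translation by $(p,p')$.

\subsection{Proof of Proposition~\ref{prop:node}}

The torus $(\SC^*)^2$ acts on $H^m(\bg(a,b))$, so $Z_{a,b}$ counts the tuples of monomial ideals in these spaces. Extend $a_j$, $b_j$ and $I_j$ periodically to $j\in\SZ$, and choose integers $u_j,v_j$ with $u_j-u_{j+1}=a_j$ and $v_j-v_{j+1}=b_j$. Translate the set of exponents of $I_j$ by $(u_j,v_j)$ to get a staircase $\Sigma_j$. The tuples to be counted then become the sequences of staircases with corners $(u_j,v_j)$ such that
\begin{equation}\label{eq:chain}
\Sigma_j\subset\Sigma_{j+1}+(1,1),\qquad \Sigma_{j+r}=\Sigma_j-(p,p').
\end{equation}

Consider the larger set of tuples $(w,\Sigma_1,\dots,\Sigma_r)$, where $w\in S_r$ and $\Sigma_j$ is any staircase with corner $(u_j,v_{w(j)}+p'n_j)$, for some $n\in Q$. Give such a tuple the weight $\sgn(w)q^{\sum\mathrm{en}(\Sigma_j)}$. The vector $(p'u_j-pv_{w(j)}-pp'n_j)_{j=1}^r$ has a coordinate sum $T$ independent of $w$ and $n$, and its projection to $V$ is $p'\lambda(a)-p\,w^{-1}\lambda(b)-pp'n$. Hence the total weight is
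\begin{equation}\label{eq:total}
q^{T^2/2pp'r+r/24}\,W_{a,b}.
\end{equation}

Project the $r$ paths to the cylinder $\SZ^2/\SZ(p,p')$. Each projects injectively. The $u_j$ with $1\leq j\leq r$ are distinct modulo $p$, and the $v_j$ are distinct modulo $p'$, so only finitely many vertices of the cylinder lie on more than one path. If there is such a vertex, take the first one in a fixed ordering of the cylinder, and take the two paths of smallest index through it. Translate one of them by a multiple of $(p,p')$ so that they meet over that vertex, exchange their parts after it, and translate back. This preserves the condition $\sum n_j=0$, the total energy and the set of multiply covered vertices. It is an involution, and it changes the sign of $w$.

Only the tuples whose paths are disjoint on the cylinder remain. For such a tuple, define $\Sigma_j$ for all $j\in\SZ$ by the second relation of~\eqref{eq:chain}. These staircases are totally ordered by strict inclusion, so the two coordinates of their corners are ordered in the same way. Each $v_k$, $k\in\SZ$, occurs exactly once as a second coordinate. Thus $\Sigma_j$ has corner $(u_j,v_{j+k})$ for a fixed $k$, and $\sum n_j=0$ forces $k=0$. So $w=1$, $n=0$, and the remaining tuples are exactly those in~\eqref{eq:chain}. Their total weight is
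\[ q^{T^2/2pp'r+\|p'\lambda(a)-p\lambda(b)\|^2/2pp'}Z_{a,b}. \]
Comparing with~\eqref{eq:total} and using~\eqref{eq:kappanode} completes the proof. \qed

\section{General curves: the blow-up formula}\label{sec:blowup}

\subsection{The statement}

Let $\bg$ be a cyclic datum. Put $o_j=\ord_0g_j$, $\bo=(o_1,\dots,o_r)$ and $o=\sum o_j$. Let $\pi\colon Y\to(\SC^2,0)$ be the blow-up of the origin, with exceptional curve $E$. Let $\widetilde D_j=\pi^*\divi(g_j)-o_jE$ be the strict transforms, and let $P_1,\dots,P_s$ be the points at which their union meets $E$. Given a colour $a$, the divisors
\[ D_j^a=\widetilde D_j+(a_j-1)E \]
define a cyclic datum at each point of $E$. We denote it by $\bg^{a,k}$ at $P_k$. At every other point it is $\bg(a,\one)$. This section is devoted to the following result.

\begin{theorem}\label{thm:blowup}
For $0\leq c<r$, let $\CC(c)$ be the set of $a\in\CC_{o+2r}$ such that $\xi(a)-\xi(\bo)\in\Lambda_c$. These sets partition $\CC_{o+2r}$, and
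\begin{equation}\label{eq:blowup}
\Theta_c\,\hZ_\bg=\sum_{a\in\CC(c)}W_{a,\one}^{\,2-s}\prod_{k=1}^s\hZ_{\bg^{a,k}}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:blowup} is a local and equivariant counterpart of Toda's flop and blow-up formulas for two-dimensional sheaves on threefolds~\cite{TodF}, which he applied to type $A$ singularities in~\cite{TodA}; see also~\cite{NiY}. Our proof uses no derived categories or Hall algebras, but it is guided by that picture. The pairs of ideals in~\ref{subsec:socle} describe the rank one perverse coherent sheaves of Nakajima and Yoshioka~\cite{NY}. Comparing their two projections is a wall-crossing of the kind used on the conifold in~\cite{NN}, whose combinatorial form is dimer shuffling~\cite{You}.
\end{remark}

\subsection{Generators and socles}\label{subsec:socle}

For an ideal $J\subset A$ of finite colength, let $\gen(J)=\dim J/\fm J$. The minimal free resolution of $J$ has $\gen(J)-1$ syzygies, and this number is the dimension of the socle of $A/J$. So
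\begin{equation}\label{eq:gensoc}
\dim J/\fm J=\dim\,(J:\fm)/J+1.
\end{equation}
This holds for $J=A$ as well.

Let $\mathcal N$ be the space of tuples $(I_j,I'_j)_{j\in\SZ/r}$ of ideals of finite colength with
\[ \fm I_j\subset I'_j\subset I_j,\qquad g_jI'_j\subset I_{j+1}. \]
For fixed colengths, it is a projective variety. Put
\[ F(u)=\int_{\mathcal N}q^{\sum\ell(I_j)}\,u^{\sum\dim I_j/I'_j}\,d\chi\ \in\ \SZ[u][[q]]. \]

\begin{proposition}\label{prop:shuffle}
We have $F(u)=Z_\bg(q)\prod_{i\geq0}(1+uq^i)^r$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the space of tuples $J=(J_j)$ of ideals of finite colength with $\fm g_jJ_j\subset J_{j+1}$. For a point of $\mathcal N$, both $(I_j)$ and $(I'_j)$ lie in $\mathcal B$, because
\[ \fm g_jI_j\subset g_jI'_j\subset I_{j+1},\qquad \fm g_jI'_j\subset\fm I_{j+1}\subset I'_{j+1}. \]
For $J\in\mathcal B$, multiplication by $g_j$ induces a linear map
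\[ \varphi_j\colon J_j/\fm J_j\longrightarrow(J_{j+1}:\fm)/J_{j+1}. \]
Let $R$, $K$ and $K'$ be the sums over $j$ of the dimensions of the images, kernels and cokernels of these maps. They are constructible functions on $\mathcal B$. Summing~\eqref{eq:gensoc} over $j$ gives
\begin{equation}\label{eq:index}
K-K'=r.
\end{equation}

Over $(I_j)=J$, a point of $\mathcal N$ is a choice of subspaces $I'_j/\fm J_j\subset\ker\varphi_j$. The Euler characteristic of a Grassmannian is a binomial coefficient, so
\[ F(u)=\int_{\mathcal B}q^{\sum\ell(J_j)}u^R(1+u)^K\,d\chi. \]
Over $(I'_j)=J$, a point of $\mathcal N$ is a choice of subspaces $I_{j+1}/J_{j+1}$ of $(J_{j+1}:\fm)/J_{j+1}$ which contain the image of $\varphi_j$. Replacing $u$ by $uq$ turns $\ell(I_j)$ into $\ell(I'_j)$ in the definition of $F$. So
\[ F(uq)=\int_{\mathcal B}q^{\sum\ell(J_j)}u^R(1+u)^{K'}\,d\chi. \]
By~\eqref{eq:index}, $F(u)=(1+u)^rF(uq)$. Iterate this relation, and note that $F(uq^i)$ tends $q$-adically to $F(0)=Z_\bg$.
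\end{proof}

\begin{remark}\label{rem:onevariable}
The index of a single $\varphi_j$ is $\gen(J_j)-\gen(J_{j+1})+1$, which varies on $\mathcal B$. Only the sum around the whole cycle is constant. This is why we keep track of the total colength alone.
\end{remark}

\subsection{Contracted ideals}

The \emph{order} of an ideal $I$ is the largest $d$ with $I\subset\fm^d$. Let $\Hilb^\varepsilon(Y,E)$ be the variety of ideal sheaves $\CI\subset\CO_Y$ which define a subscheme of length $\varepsilon$ supported on $E$. The next lemma belongs to Zariski's theory of contracted ideals~\cite[Chapter 14]{HS}. We prove it in the form that we need.

\begin{lemma}\label{lem:contracted}
\begin{enumerate}
\item An ideal $I$ of finite colength and order $d$ has $\gen(I)\leq d+1$.
\item Let $d\geq1$ and $0\leq\varepsilon\leq d$. Then $\CI\mapsto I=\pi_*(\CI(-dE))$ is a bijective morphism from $\Hilb^\varepsilon(Y,E)$ to the set of ideals of order $d$ with $\gen(I)=d+1$ and $\ell(I)=\binom{d+1}2+\varepsilon$. Moreover, $I\CO_Y=\CI(-dE)$.
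\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is trivial for $d=0$, so let $d\geq1$. Let $h\in A$ have order $d$. After a linear change of coordinates and multiplication by a unit, we may write $h=y^d+c_1y^{d-1}+\dots+c_d$ with $c_i\in x^i\SC\{x\}$. The strict transform $\widetilde C=\pi^*\divi(h)-dE$ lies in the chart $y=xt$, and its coordinate ring is
\[ B=\SC\{x\}[t]\big/\big(t^d+(c_1/x)t^{d-1}+\dots+c_d/x^d\big). \]
Both $B$ and its subring $A/hA$ are free of rank $d$ over $\SC\{x\}$. We have $\fm^d/hA=x^dB$, since $\fm B=xB$ and $x^dB$ is spanned by the elements $x^dt^i=x^{d-i}y^i$ with $i<d$.

Suppose that $I$ has finite colength and $h\in I\subset\fm^d$. Then $M=I/hA$ is free of rank $d$ over $\SC\{x\}$, and $h\notin\fm I$. Therefore
\[ \gen(I)=1+\dim M/\fm M\leq1+\dim M/xM=d+1, \]
which proves (1). Equality holds if and only if $yM\subset xM$, that is, if and only if $x^{-d}M$ is an ideal of $B$. Thus the ideals with $h\in I\subset\fm^d$ and $\gen(I)=d+1$ are exactly the kernels of the restriction maps
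\begin{equation}\label{eq:restrict}
\fm^d=\pi_*\CO_Y(-dE)\longrightarrow H^0\big(\CO_\Gamma(-dE)\big),
\end{equation}
where $\Gamma\subset\widetilde C$ is a finite subscheme supported on $E$. These maps are surjective, which gives the stated colength. The sheaves $I\CO_Y$ and $\CI_\Gamma(-dE)$ both contain $h\CO_Y=\CO_Y(-\widetilde C-dE)$, and they agree modulo this subsheaf. So they are equal, and $I$ determines $\Gamma$.

It remains to see that every $\Gamma$ of length $\varepsilon\leq d$ lies on some $\widetilde C$. Choose coordinates so that $\Gamma$ lies in the chart $y=xt$. Some monic $f\in\SC[t]$ of degree $d$ vanishes on $\Gamma$, and we may take $h=x^df(y/x)$. Finally, the map in (2) is a morphism, because~\eqref{eq:restrict} gives a surjection from the trivial bundle with fibre $\fm^d/\fm^{d+\varepsilon}$ onto a tautological bundle on $\Hilb^\varepsilon(Y,E)$.
\end{proof}

\subsection{Passing to the blow-up}

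We now extract from Proposition~\ref{prop:shuffle} the coefficient of a very high power of $u$.

\begin{proposition}\label{prop:raw}
The sets $\CC(c)$ partition $\CC_{o+2r}$, and for each $c$,
\begin{equation}\label{eq:raw}
Z_\bg\cdot\frac{\sum_{\beta\in\Lambda_c}q^{\|\beta\|^2/2}}{(q)_\infty^r}=\sum_{a\in\CC(c)}q^{\|\xi(a)-\xi(\bo)\|^2/2}\,Z_{a,\one}^{\,2-s}\prod_{k=1}^sZ_{\bg^{a,k}}.
\end{equation}
\end{proposition}

\begin{proof}
For $d\geq0$, put $e_d=r\binom{d+1}2+(2d+1)c/2$. Let $F_d$ be $q^{-e_d}$ times the coefficient of $u^{r(d+1)+c}$ in $F(u)$. Write a vector $k\in\SN^r$ with sum $r(d+1)+c$ as $k_j=d+1+n_j$, so that $\sum n_j=c$. Then
\begin{equation}\label{eq:binom}
\sum_j\binom{k_j}2=e_d+\frac{\|n\|^2}2.
\end{equation}
We compute the coefficientwise limit of $F_d$ as $d\to\infty$ in two ways.

Euler's identity states that $\prod_{i\geq0}(1+uq^i)=\sum_{k\geq0}u^kq^{\binom k2}/(q)_k$. With Proposition~\ref{prop:shuffle} and~\eqref{eq:binom}, it gives
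\begin{equation}\label{eq:lim1}
\lim_{d\to\infty}F_d=Z_\bg\cdot(q)_\infty^{-r}\sum_{\sum n_j=c}q^{\|n\|^2/2}.
\end{equation}

On the other hand, consider a point of $\mathcal N$ contributing to $F_d$, with $\dim I_j/I'_j=k_j$. Then $\gen(I_j)\geq k_j$, so $I_j$ has order at least $k_j-1$ by Lemma~\ref{lem:contracted}(1). Hence
\[ \varepsilon_j=\ell(I_j)-\binom{k_j}2\geq0. \]
By~\eqref{eq:binom}, the point contributes to the exponent $\|n\|^2/2+\sum\varepsilon_j$ of $F_d$. Fix a bound $M$ for this exponent. Then $n$ lies in a finite set independent of $d$, and $\varepsilon_j\leq M$. Take $d$ so large that $d+n_j>M$ for all such $n$ and all $j$. If $I_j$ had order at least $k_j$, we would have $\varepsilon_j\geq k_j>M$. So $I_j$ has order exactly $k_j-1=d+n_j$, and consequently $\gen(I_j)=k_j$ and $I'_j=\fm I_j$.

By Lemma~\ref{lem:contracted}(2), such ideals $I_j$ correspond bijectively to sheaves $\CI_j\in\Hilb^{\varepsilon_j}(Y,E)$. The only remaining condition in the definition of $\mathcal N$ is $g_j\fm I_j\subset I_{j+1}$. We have $\fm\CO_Y=\CO_Y(-E)$, $I_j\CO_Y=\CI_j(-(d+n_j)E)$ and $I_{j+1}=\pi_*\big(\CI_{j+1}(-(d+n_{j+1})E)\big)$. So this condition is equivalent to
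\begin{equation}\label{eq:upstairs}
\CI_j\big(-\widetilde D_j-(a_j-1)E\big)\subset\CI_{j+1},\qquad\text{where } a_j=o_j+2+n_j-n_{j+1}.
\end{equation}
At the generic point of $E$, the inclusion forces $a_j\geq1$. Thus only those $n$ for which $a$ is a colour contribute. For them, Lemma~\ref{lem:euler} computes the generating series of the solutions of~\eqref{eq:upstairs}. As $\chi(E\setminus\{P_1,\dots,P_s\})=2-s$, we get
\begin{equation}\label{eq:lim2}
\lim_{d\to\infty}F_d=\sum_{\substack{\sum n_j=c\\ a\text{ a colour}}}q^{\|n\|^2/2}\,Z_{a,\one}^{\,2-s}\prod_{k=1}^sZ_{\bg^{a,k}}.
\end{equation}

The map $n\mapsto a$ is a bijection from $\{n\in\SZ^r:0\leq\sum n_j<r\}$ to $\{a\in\SZ^r:p(a)=o+2r\}$. Since $p(a-\bo-2\cdot\one)=0$, the projection of $n$ to $V$ is
\[ \bar n=\lambda(a-\bo-2\cdot\one)=\xi(a)-\xi(\bo). \]
So the sets $\CC(c)$ partition $\CC_{o+2r}$, and the sum in~\eqref{eq:lim2} runs over $\CC(c)$. Now equate~\eqref{eq:lim1} and~\eqref{eq:lim2}, and use $\|n\|^2=\|\bar n\|^2+c^2/r$.
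\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowup}}

Write $\kappa^+=\kappa+r/24$, $p=o+2r$ and $\xi_E=\xi(a)$. By~\eqref{eq:kappanode}, $\kappa^+(\bg(a,\one))=r\|\xi_E\|^2/2p$. In view of Propositions~\ref{prop:node} and~\ref{prop:raw}, it suffices to prove that for every $a\in\CC_p$,
\begin{equation}\label{eq:exponents}
\kappa^+(\bg)+\frac12\|\xi_E-\xi(\bo)\|^2=\sum_{k=1}^s\kappa^+(\bg^{a,k})+(2-s)\frac{r}{2p}\|\xi_E\|^2.
\end{equation}
Put $\xi_i=\xi(a^i)$ and $p_i=p(a^i)$, and let $m_i$ be the multiplicity of $C_i$ at the origin. Since $\bo=\sum m_i(a^i-\one)$, we have
\[ \xi(\bo)=\sum_i m_i\xi_i,\qquad o=\sum_i m_i(p_i-r). \]
The branches of $\bg^{a,k}$ are $E$, of colour $a$, and those strict transforms $C'_i$ which pass through $P_k$, of colours $a^i$. They satisfy
\[ C'_i\cdot E=m_i,\qquad C'_i\cdot C'_l=C_i\cdot C_l-m_im_l,\qquad 2\delta'_i=2\delta_i-m_i(m_i-1). \]
We compare the two sides of~\eqref{eq:exponents} as quadratic expressions in $\xi_E$ and the $\xi_i$.
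\begin{itemize}
\item The coefficient of $(\xi_E,\xi_i)$ is $-m_i$ on both sides.
\item For $i<l$, the coefficient of $(\xi_i,\xi_l)$ is $m_im_l-C_i\cdot C_l$ on both sides.
\item The coefficient of $\|\xi_E\|^2/2$ is $1$ on the left. On the right it is
\[ \frac1p\Big(sr+\sum_i(p_i-r)m_i+(2-s)r\Big)=\frac{o+2r}p=1. \]
\item The coefficient of $\|\xi_i\|^2/2$ is $\sigma_i/p_i+m_i^2$ on the left. On the right it is $\sigma'_i/p_i$, where $\sigma'_i$ is the number~\eqref{eq:kappa} attached to $C'_i$. These agree, because
\[ \sigma'_i-\sigma_i=rm_i(m_i-1)-m_i\sum_{l\neq i}(p_l-r)m_l+(o+r)m_i=p_im_i^2. \]
\end{itemize}
This proves~\eqref{eq:exponents}, and hence the theorem. \qed

\begin{remark}
Applied to $\bg(a,b)$ and summed over $c$, Theorem~\ref{thm:blowup} reads
\[ \Theta\,W_{a,b}=\sum_{a'\in\CC_{p+p'}}W_{a,a'}W_{a',b}. \]
For minimal models, identities of this form are known from the decompositions of Bershtein--Feigin--Litvinov~\cite{BFL} and Arakawa--Creutzig--Feigin~\cite{ACF}, which were motivated by blow-up equations for instantons. Theorem~\ref{thm:blowup} extends them from the node to every plane curve.
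\end{remark}

\section{General curves: resolution graphs and modularity}\label{sec:general}

\subsection{Proof of Theorem~\ref{thm:formula}}

Let $\pi\colon Y\to(\SC^2,0)$ be any composite of $k\geq1$ point blow-ups over the origin, with exceptional curves $E_v$ and numbers $p_v=N_v+r\nu_v$. A choice of colours $a^v\in\CC_{p_v}$ defines divisors
\[ D_j=\widetilde D_j+\sum_v(a^v_j-1)E_v, \]
where $\widetilde D_j$ is the strict transform of $\divi(g_j)$. Their sum is $\pi^*\divi(g)+rK_\pi$, where $K_\pi$ is the relative canonical divisor. Let $\hZ_P$ be the normalized series of the cyclic datum that they define at a point $P$. We claim that, in the notation of Appendix~\ref{app:euler},
\begin{equation}\label{eq:induct}
\Theta^k\hZ_\bg=\sum_{(a^v)}\ \prod_{P\in\pi^{-1}(0)}\hZ_P^{\,d\chi}.
\end{equation}
For $k=1$, this is the sum of~\eqref{eq:blowup} over $c$. Suppose that it holds for $\pi$, and blow up a further point $P\in\pi^{-1}(0)$. Multiply~\eqref{eq:induct} by $\Theta$, and apply the case $k=1$ to the factor $\Theta\hZ_P$ in each summand. If $o$ is the multiplicity of $\sum D_j$ at $P$, then the new curve satisfies $N+r(\nu-1)=o+r$. So its colours run over $\CC_{o+2r}=\CC_{N+r\nu}$, as required. This proves the claim.

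Now let $\pi$ be an embedded resolution. By Proposition~\ref{prop:node}, $\hZ_P=W_{a^u,a^v}$ at the point corresponding to an edge $\{u,v\}$. On the rest of $E_v$, which has Euler characteristic $2-d_v$, we have $\hZ_P=W_{a^v,\one}$. Thus~\eqref{eq:induct} becomes~\eqref{eq:main}.

Finally, the embedded topological type of a plane curve determines its minimal resolution graph, the $\delta_i$ and the $C_i\cdot C_k$; see~\cite{Wal}. Together with the orders of $g$ along the branches, it therefore determines all the data in~\eqref{eq:kappa} and~\eqref{eq:main} for $\bg=(1,\dots,1,g)$. \qed

\subsection{Modularity}

The denominator $\Theta$ in~\eqref{eq:main} may vanish in $\SH$. To exclude poles, we use the classes $c$ in Theorem~\ref{thm:blowup} one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
We argue by induction on the number of blow-ups needed to give the reduced curve $g=0$ normal crossings. If this number is zero, then $\hZ_\bg=W_{a,b}$, and Lemma~\ref{lem:thetafacts}(1) applies.

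Otherwise, each $\bg^{a,k}$ needs fewer blow-ups than $\bg$. By Lemma~\ref{lem:thetafacts}(2), the modular form $W_{a,\one}$ has no zeros in $\SH$. So, for each $c$, the right hand side of~\eqref{eq:blowup} is a modular form $G_c$ of weight $-(2-s)/2-s/2=-1$. The meromorphic functions $G_c/\Theta_c$ all have the expansion $\hZ_\bg$ at infinity, so they coincide. By Lemma~\ref{lem:thetafacts}(3), the $\Theta_c$ have no common zero. Hence this function is holomorphic on $\SH$, its expansion converges there, and it is a modular form of weight $-1/2$.

It remains to evaluate $\kappa(1,\dots,1,g)$ for reduced $g$. Every branch has colour $(1,\dots,1,2)$, so $p(a^i)=r+1$ and $\xi(a^i)=-\rho/r$. Put $T=\sum_{i<k}C_i\cdot C_k$. Milnor's formula gives $\sum_i(1-2\delta_i)-2T=1-\mu$. Therefore
\[ \kappa=-\frac r{24}+\frac{r^2-1}{24r}\left(\frac{r\sum_i(1-2\delta_i)+2T}{r+1}-2T\right)=-\frac r{24}+\frac{(r-1)(1-\mu)}{24}=-\frac{1+(r-1)\mu}{24}. \qedhere \]
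\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Apply Lemma~\ref{lem:euler} to $X$ and the divisors $(0,\dots,0,D)$. Write $\bg_P$ for the cyclic datum at $P$, and put $e=-24\int_X\kappa(\bg_P)\,d\chi$. Then
\[ q^{-e/24}\sum_m\chi\big(\Hilb^m(X,D,r)\big)q^m=\prod_{P\in X}\hZ_{\bg_P}^{\,d\chi}. \]
Each singular point of $D_{\rm red}$ contributes one factor, which is a modular form of weight $-1/2$. The other strata contribute integer powers of forms $W_{a,\one}$, which have weight $-1/2$ and no zeros. So the product is a modular form of weight $-\chi(X)/2$. If $D$ is reduced, then $-24\kappa(\bg_P)$ equals $r$ for $P\notin D$ and $1+(r-1)\mu_P$ for $P\in D$. This gives the stated value of $e$.
\end{proof}

\subsection{Growth and the topological zeta function}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Say that a function $G$ on $\SH$ has \emph{growth $\gamma$} if $G(it)\sim Ct^{1/2}e^{\pi\gamma/12t}$ as $t\to0^+$, for some $C>0$. By Lemma~\ref{lem:poisson}, $\Theta$ has growth $r$, and $W_{a,b}$ has growth $r-r(r^2-1)/pp'$ for all $a\in\CC_p$ and $b\in\CC_{p'}$. The exceptional set is a tree of $|\CV|$ projective lines, so computing its Euler characteristic gives
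\[ |\CE|+\sum_{v\in\CV}(2-d_v)=|\CV|+1. \]
Hence every summand of~\eqref{eq:main}, taken with the factor $\Theta^{-|\CV|}$, has the same growth
\[ r-r(r^2-1)\left(\sum_{\{u,v\}\in\CE}\frac1{p_up_v}+\sum_{v\in\CV}\frac{2-d_v}{rp_v}\right). \]
The leading constants are positive, so the sum has this growth too. Since $p_v=r(N_v/r+\nu_v)$, the expression in brackets is $r^{-2}Z_{\rm top}(g,1/r)$. The factor $q^{\kappa(\bg)}$ tends to $1$, and the asymptotic formula follows. The last assertion holds because a rational function is determined by its values at the points $1/r$.
\end{proof}

\subsection{The ordinary Hilbert scheme, and examples}

\begin{proof}[Proof of Corollary~\ref{cor:ordinary}]
(1) If a finite $l$-group acts on a quasiprojective variety, then the Euler characteristics of the variety and of its fixed locus agree modulo $l$. Apply this to $\bmu_r$ acting on $\Hilb^m(S)$. A double point in $\SC^3$ has the form $z^2=g(x,y)$ in suitable coordinates, so Theorems~\ref{thm:formula} and~\ref{thm:modular} apply to it with $r=2$.

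(2) Let $g$ have degree $N$ for the weights $(w_1,w_2)$. Then $\SC^*$ acts on $S$ with weights $(rw_1,rw_2,N)$. As $N$ is prime to $r$, this action contains the given action of $\bmu_r$. So $\Hilb^m(S)$ and $\Hilb^m(S)^{\bmu_r}$ have the same $\SC^*$-fixed locus, and hence the same Euler characteristic.
\end{proof}

\begin{example}
Let $g$ be an ordinary $s$-fold point, not necessarily homogeneous, and let $b=(1,\dots,1,2)$. One blow-up suffices, and
\[ q^{-(1+(r-1)(s-1)^2)/24}Z_{[S/\bmu_r]}=\Theta^{-1}\sum_{a\in\CC_{s+2r}}W_{a,b}^{\,s}\,W_{a,\one}^{\,2-s}. \]
For $r=2$ and $s=3$, the surface is the singularity $D_4$, and Corollary~\ref{cor:ordinary}(2) applies. The set $\CC(0)$ consists of the colours $(k,7-k)$ with $k=2,4,6$. Modulo $q^5$, formula~\eqref{eq:raw} reads
\[ Z_S(q)\sum_{n\in\SZ}q^{n^2}\equiv\frac1{(q)_\infty^2}\sum_{k=2,4,6}q^{(k-2)^2/4}\,\frac{(1-q^k-q^{14-2k})^3}{1-q^k-q^{7-k}}\equiv1+3q+5q^2+11q^3+23q^4. \]
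So $Z_S=1+q+3q^2+5q^3+11q^4+\cdots$. This agrees with the type $D$ formula of~\cite[Theorem 1.7]{GNS}, which gives $(1-4q+3q^2+5q^3-4q^4+\cdots)/(q)_\infty^5$.
\end{example}

\begin{example}
Let $g=(y^2-x^3)^2-4x^5y-x^7$. This is a branch with two Puiseux pairs and $\mu=16$, so it is not weighted homogeneous in any coordinates. Its five exceptional curves have
\[ (N_v,\nu_v)=(4,2),\ (6,3),\ (12,5),\ (13,6),\ (26,11). \]
The edges are $\{1,3\}$, $\{2,3\}$, $\{3,5\}$, $\{4,5\}$, and one from the vertex $5$ to the arrowhead. For $r=2$ we obtain
\[ q^{-17/24}Z_{[S/\bmu_2]}=\Theta^{-5}\sum W_{a^1,a^3}W_{a^2,a^3}W_{a^3,a^5}W_{a^4,a^5}W_{a^5,(1,2)}\,\frac{W_{a^1,\one}W_{a^2,\one}W_{a^4,\one}}{W_{a^3,\one}W_{a^5,\one}}, \]
summed over $\CC_8\times\CC_{12}\times\CC_{22}\times\CC_{25}\times\CC_{48}$. Here $Z_{\rm top}(g,1/2)=173/396$, so $c_{\rm eff}=355/264$.
\end{example}

\appendix

\section{Background on theta series}\label{app:theta}

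\begin{lemma}\label{lem:thetafacts}
\begin{enumerate}
\item The functions $W_{a,b}$ and $\Theta_c$ are modular forms of weight $-1/2$.
\item The function $W_{a,\one}$ has no zeros in $\SH$.
\item The functions $\Theta_0,\dots,\Theta_{r-1}$ have no common zero in $\SH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is classical that the theta series of a rational translate of a positive definite rational lattice of rank $n$ is a modular form of weight $n/2$ for a congruence subgroup; see~\cite{Shi}. Both $\eta^rW_{a,b}$ and $\eta^r\Theta_c$ are linear combinations of such series with $n=r-1$.

(2) The Macdonald identity of type $A_{r-1}$~\cite{Mac} states that
\[ \sum_{w\in S_r}\sgn(w)\sum_{\beta\in w\rho+rQ}z^{(\|\beta\|^2-\|\rho\|^2)/2r}x^{\beta-\rho}=(z;z)_\infty^{r-1}\prod_{i<j}(x_j/x_i;z)_\infty(zx_i/x_j;z)_\infty. \]
Let $\lambda=\lambda(a)$ and $p=p(a)$, and substitute $z=q^p$ and $x_i=q^{-\lambda_i}$. This gives
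\[ \eta^rW_{a,\one}=q^{\|r\lambda-p\rho\|^2/2pr}(q^p;q^p)_\infty^{r-1}\prod_{i<j}(q^{\lambda_i-\lambda_j};q^p)_\infty(q^{p-\lambda_i+\lambda_j};q^p)_\infty. \]
As $0<\lambda_i-\lambda_j<p$ for $i<j$, the product has no zeros.

(3) Sorting $n\in\SZ^r$ by its coordinate sum, we find
\[ \Big(\sum_{k\in\SZ}u^kq^{k^2/2}\Big)^r=\eta^r\sum_{c\in\SZ}u^cq^{c^2/2r}\Theta_c. \]
For fixed $\tau\in\SH$, the left hand side is a nonzero holomorphic function of $u\in\SC^*$.
\end{proof}

Let $\Lambda^{++}$ be the set of $\beta\in\Lambda$ with $\beta_1>\dots>\beta_r$. For $v\in V$, let
\[ \Delta_\beta(v)=\sum_{w\in S_r}\sgn(w)e^{2\pi i(w\beta,v)} \]
be the numerator in the Weyl character formula.

\begin{lemma}\label{lem:poisson}
For $a\in\CC_p$ and $b\in\CC_{p'}$,
\[ W_{a,b}(-1/\tau)=\frac{(-i\tau)^{-1/2}}{\sqrt{r(pp')^{r-1}}\ \eta(\tau)^r}\sum_{\beta\in\Lambda^{++}}\Delta_\beta\Big(\frac{\lambda(a)}p\Big)\overline{\Delta_\beta\Big(\frac{\lambda(b)}{p'}\Big)}\,q^{\|\beta\|^2/2pp'}. \]
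There are constants $C,C'>0$ such that, as $t\to0^+$,
\[ W_{a,b}(it)\sim Ct^{1/2}\exp\left(\frac\pi{12t}\Big(r-\frac{r(r^2-1)}{pp'}\Big)\right),\qquad\Theta(it)\sim C't^{1/2}\exp\Big(\frac{\pi r}{12t}\Big). \]
\end{lemma}

\begin{proof}
The lattice $Q$ has covolume $\sqrt r$ and dual lattice $\Lambda$. Poisson summation gives
\[ \sum_{\alpha\in Q}e^{-\pi ipp'\|\alpha+v\|^2/\tau}=\frac1{\sqrt r}\Big(\frac{-i\tau}{pp'}\Big)^{(r-1)/2}\sum_{\beta\in\Lambda}e^{2\pi i(\beta,v)}q^{\|\beta\|^2/2pp'}. \]
Take $v=\lambda(a)/p-w\lambda(b)/p'$, and sum over $w$ with signs. The vectors $\beta$ with two equal coordinates drop out, and the others form free $S_r$-orbits. Together with $\eta(-1/\tau)=(-i\tau)^{1/2}\eta(\tau)$, this proves the first formula.

Since $r\|\beta\|^2=\sum_{i<j}(\beta_i-\beta_j)^2$, the unique shortest vector in $\Lambda^{++}$ is $\rho$. We have
\[ \Delta_\rho(v)=\prod_{j<k}2i\sin\pi(v_j-v_k). \]
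All these sines are positive at $v=\lambda(a)/p$ and at $v=\lambda(b)/p'$. So the term $\beta=\rho$ has a positive coefficient, and it dominates for $\tau=i/t$. The estimate for $\Theta$ follows in the same way from Poisson summation over $\Lambda$, where the zero vector dominates.
\end{proof}

\section{Euler products}\label{app:euler}

Let $T$ be a variety, and let $P\mapsto G_P$ assign an invertible series to each point of $T$. Suppose that $G_P$ takes a constant value $G_k$ on each stratum $T_k$ of a finite stratification. We then write
\[ \prod_{P\in T}G_P^{\,d\chi}=\prod_kG_k^{\chi(T_k)}. \]

Let $D_1,\dots,D_r$ be effective divisors on a smooth surface $Y$. Their local equations define a cyclic datum $\bg_P$ at each point $P$. Either let $Y$ be quasiprojective and $T=Y$, or let $Y$ be the blow-up of $(\SC^2,0)$ and $T=E$. Let $H^m(Y,T)$ be the variety of tuples of ideal sheaves $\CI_j$ of total colength $m$, with $\CO_Y/\CI_j$ supported on $T$ and $\CI_j(-D_j)\subset\CI_{j+1}$. In the second case these conditions involve only a finite order neighbourhood of $E$, so they are algebraic. The following is the usual stratification by support; compare~\cite{GLM}.

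\begin{lemma}\label{lem:euler}
We have $\sum_m\chi(H^m(Y,T))q^m=\prod_{P\in T}Z_{\bg_P}^{\,d\chi}$.
\end{lemma}

\begin{proof}
Away from finitely many points of $T$, the datum $\bg_P$ has the form $\bg(a,\one)$, where $a$ depends only on the component of $\sum D_j$ through $P$, if there is one. So the product is defined.

Adding the cycles of the $\CO_Y/\CI_j$ gives a morphism $H^m(Y,T)\to\mathrm{Sym}^mT$. Its fibre over $\sum m_PP$ is $\prod_PH^{m_P}(\bg_P)$. Both sides of the formula are therefore multiplicative over strata, and we may assume that $Z_{\bg_P}=1+\sum_{i\geq1}z_iq^i$ is independent of $P$. The cycles having exactly $n_i$ points of multiplicity $i$, for each $i$, form a set of Euler characteristic
\[ \frac{\chi(T)(\chi(T)-1)\cdots(\chi(T)-n+1)}{\prod_in_i!},\qquad n=\sum_in_i. \]
The fibres over this set have Euler characteristic $\prod_iz_i^{n_i}$. Summing over all $(n_i)$ gives the multinomial expansion of $(1+\sum z_iq^i)^{\chi(T)}$.
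\end{proof}

\end{document}
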